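\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemmapp}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{Aggregation of Polynomial and Rational Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the aggregation of $M$ estimators of a Gaussian mean when the estimators and the aggregate are computed from the same observation. Dai, Rigollet, Xia and Zhang \cite{DRXZ14}, and later Bellec \cite{Bel18}, obtained sharp oracle inequalities in deviation for affine estimators, with remainders that depend on the size of their matrices. We show that the estimators need not be affine. For arbitrary polynomial or rational estimators of degree at most $d$, a pairwise version of $Q$-aggregation satisfies a sharp oracle inequality with probability $1-\delta$ and remainder $C\sigma^2d^2\log(M/\delta)$. The constant $C$ is numerical: the bound involves neither the dimension nor the coefficients, Lipschitz constants or moments of the estimators. The rate is optimal for every fixed degree, and we prove that a factor of order at least $d$ is necessary. The proof extends the estimators to complex arguments and combines the mean value inequality on their graphs with B\'ezout's theorem.
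\end{abstract}

\section{Introduction}

The Gaussian Mean Model (GMM) consists of one observation $Y\sim\cN(\mu,\sigma^2I_n)$, from which $\mu\in\R^n$ is to be estimated at a known noise level $\sigma$. Given estimators $\hat\mu_1,\dots,\hat\mu_M$, \emph{model selection aggregation} \cite{Nem00,Tsy03} asks for an estimator $\tilde\mu$ that makes
\[
\|\tilde\mu-\mu\|^2-\min_{1\le j\le M}\|\hat\mu_j-\mu\|^2
\]
small. An upper bound on this difference is a \emph{sharp oracle inequality}. When the $\hat\mu_j$ are deterministic, the best bound that holds with probability $1-\delta$ has order $\sigma^2\log(M/\delta)$, and it is attained by $Q$-aggregation \cite{Rig12,DRZ12}.

In practice the $\hat\mu_j$ are functions of $Y$. Sample splitting removes this dependence, but it also replaces each candidate by a noisier one, so that sharpness with respect to the original candidates is lost. Leung and Barron \cite{LB06} avoided splitting for projection estimators. Dalalyan and Salmon \cite{DS12} did so for affine estimators $\hat\mu_j=A_jY+b_j$ under structural conditions on the $A_j$. Both results hold in expectation. Dai, Rigollet, Xia and Zhang \cite[Theorem~1]{DRXZ14} proved a bound in deviation: if the $A_j$ are positive semidefinite and $V=\max_j\|A_j\|_\op$, then for any prior $\pi$, with probability at least $1-\delta$,
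\begin{equation}\label{EQ:DRXZ}
\|\tilde\mu-\mu\|^2\le\min_j\Big\{\|\hat\mu_j-\mu\|^2+4\sigma^2\tr(A_j)+C\sigma^2(1\vee V)\log\frac1{\pi_j\delta}\Big\}.
\end{equation}
Bellec \cite[Theorem~5.1]{Bel18} removed the trace and the positivity assumption. His remainder is $30\phi^2\sigma^2\log(1/(\pi_j^2\delta))$, where $\phi=1\vee\frac12\max_{j,k}\|A_j-A_k\|_\op$. Peng \cite{Pen26} recently treated convex and linear aggregation of affine estimators.

The deviation bounds above rely on the fact that, for affine estimators, the noise enters through Gaussian quadratic forms. The published guarantees for nonlinear estimators are weaker. Baraud, Giraud and Huet \cite{BGH14} allow arbitrary estimators, but their inequality is not sharp and involves the dimension of an approximating linear space. Bellec and Zhang \cite{BZ21} treat Lipschitz estimators by a second moment method, which leads to remainders polynomial in $M/\delta$.

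In this paper we obtain a logarithmic, dimension-free remainder for all polynomial and rational estimators of a given degree $d$. We construct an aggregate such that, with probability at least $1-\delta$,
\begin{equation}\label{EQ:intro}
\|\tilde\mu-\mu\|^2\le\min_j\Big\{\|\hat\mu_j-\mu\|^2+C\sigma^2d^2\log\frac1{\pi_j\delta}\Big\}.
\end{equation}
Nothing is assumed besides the degree. The estimators may have poles and infinite risk. Polynomials of high degree in Gaussian variables have much heavier than exponential tails, and yet the logarithm in~\eqref{EQ:intro} appears to the first power for every $d$. The case $d=1$ gives~\eqref{EQ:DRXZ} without the trace, without $V$ and without positivity. We also show that the factor $d^2$ cannot be replaced by $o(d)$. We do not determine the exact order between $d$ and $d^2$.

Section~\ref{SEC:main} defines the aggregate and states the upper and lower bounds. Section~\ref{SEC:appl} gives two consequences. The theorems are proved in Appendix~\ref{APP:main}, using two lemmas on rational maps that are proved in Appendix~\ref{APP:geom}.

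\medskip
\noindent{\sc Notation:} We write $[M]=\{1,\dots,M\}$ and $\Lambda_M$ for the set of probability vectors in $\R^M$. The Euclidean norm on $\R^n$ or $\C^n$ is $\|\cdot\|$, the real inner product is $\langle\cdot,\cdot\rangle$, and $A^*$ is the conjugate transpose of $A$. The complex Jacobian matrix of a holomorphic map $h$ is $h'$. For an $n\times n$ matrix $H$, $e_k(H)$ is the sum of its principal minors of order $k$, so that $\det(I_n+tH)=\sum_{k=0}^nt^ke_k(H)$. Expectation under the mean $\mu$ is $\E_\mu$. The letter $C$ denotes numerical constants, and $\delta\in(0,1/2)$.

\section{Aggregation of rational estimators}\label{SEC:main}

We observe
\begin{equation}\label{EQ:GMM}
Y=\mu+\xi,\qquad \xi\sim\cN(0,\sigma^2I_n).
\end{equation}
A map $f$ from $\R^n$ to $\R^n$ is \emph{rational of degree at most $d$} if
\[
f(y)=\frac{(P_1(y),\dots,P_n(y))}{q(y)},
\]
where $P_1,\dots,P_n$ and $q\not\equiv0$ are real polynomials of total degree at most $d$. Such a map is defined almost everywhere. Polynomial maps correspond to $q=1$. The following is our only assumption.

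\begin{condition}\label{cond}
For each $j\in[M]$, $\hat\mu_j=f_j(Y)$, where $f_j$ is a deterministic rational map of degree at most $d_j$, with $1\le d_j\le d$.
\end{condition}

The denominators may vary with $j$. Besides affine estimators, Condition~\ref{cond} covers the following examples.
\begin{itemize}
\item Volterra filters, spectral filters $Y\,p(Y^\top Y)$ of a matrix observation with $p$ a polynomial, and more generally all low-degree estimators in the sense of \cite{SW22}.
\item James--Stein shrinkage toward an arbitrary affine subspace, with $d=3$.
\item The Efron--Morris estimator $Y-cY(Y^\top Y)^{-1}$ of a matrix with $p$ columns \cite{EM72}, with $d=2p+1$ whatever the number of rows.
\item Partial least squares with $k$ components, that is, the projection of $Y$ onto the span of $KY,\dots,K^kY$ for a fixed Gram matrix $K$, with $d=2k+1$.
\end{itemize}

\subsection{Sharp oracle inequalities using pairwise $Q$-aggregation}

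To compare the losses of $\hat\mu_k$ and $\hat\mu_j$ one has to estimate $\langle\mu,h(Y)\rangle$, where $h=f_k-f_j$. The direction $h(Y)$ depends on the noise. The next lemma, which is the core of the paper, says that the cost of this dependence is controlled by the degree alone.

\begin{lemma}\label{LEM:key}
Let $h$ be rational of degree at most $D$, where $D\ge1$, and let $\lambda\ge7\cdot10^4\sigma^2D^2$. There is a measurable function $T:\R^n\to\R$, depending only on $h$, $\sigma$ and $\lambda$, such that for all $\mu\in\R^n$ and both signs,
\begin{equation}\label{EQ:key}
\E_\mu\exp\Big(\frac{\pm2\big(T(Y)-\langle\mu,h(Y)\rangle\big)-\frac12\|h(Y)\|^2}{\lambda}\Big)\le3.
\end{equation}
\end{lemma}

A formula for $T$ is given in~\eqref{EQ:defT}. Stein's unbiased estimate $\langle Y,h(Y)\rangle-\sigma^2\dv h(Y)$ does not satisfy~\eqref{EQ:key}, even in degree one. Indeed, take $n=\sigma=1$, $\mu=0$ and $h(y)=Vy$ with $V\ge4$. With the minus sign, the numerator in~\eqref{EQ:key} is then at least $V$ on the event $|Y|\le V^{-1/2}$, so the expectation is unbounded in $V$.

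We now define the aggregate. Fix temperatures $\lambda_{kj}=\lambda_{jk}$ and penalties $C_1,\dots,C_M$. The map $f_k-f_j$ is rational of degree at most $d_k+d_j$. For $k<j$, let $T_{kj}$ be the statistic $T(Y)$ of Lemma~\ref{LEM:key} for $h=f_k-f_j$ and $\lambda=\lambda_{kj}$. Set $T_{jk}=-T_{kj}$ and $T_{jj}=0$. The penalized difference of losses is estimated by the skew-symmetric array
\[
S_{kj}=\|\hat\mu_k\|^2-\|\hat\mu_j\|^2-2T_{kj}+C_k-C_j .
\]
For $\theta\in\Lambda_M$, put $\mu_\theta=\sum_k\theta_k\hat\mu_k$ and
\begin{equation}\label{EQ:defQ}
Q_j(\theta)=\sum_{k=1}^M\theta_k\Big(S_{kj}+\frac12\|\hat\mu_k-\hat\mu_j\|^2-\|\hat\mu_k-\mu_\theta\|^2\Big).
\end{equation}
Each $Q_j$ is convex on $\Lambda_M$. The \emph{pairwise $Q$-aggregate} is
\begin{equation}\label{EQ:defagg}
\tilde\mu=\mu_{\hat\theta},\qquad\hat\theta\in\argmin_{\theta\in\Lambda_M}\max_{j\in[M]}Q_j(\theta),
\end{equation}
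where we take the minimizer of smallest norm. If $S_{kj}$ had the form $S_k-S_j$, the inequalities $Q_j(\theta)\le0$ would be the optimality conditions of $Q$-aggregation with parameter $\nu=1/2$, as used in \cite{Bel18}. Our statistics do not have this form, which is why~\eqref{EQ:defagg} is a min-max problem. Building an estimator from pairwise comparisons is a classical idea; see \cite{Bir06}.

Throughout, $C_0=3\cdot10^5$. Our main result is the following.

\begin{theorem}\label{TH:main}
Consider the GMM~\eqref{EQ:GMM} under Condition~\ref{cond}. Let $\pi\in\Lambda_M$ have positive entries and let $\lambda\ge C_0\sigma^2d^2$. Define $\tilde\mu$ by~\eqref{EQ:defagg} with $\lambda_{kj}=\lambda$ and $C_j=\lambda\log(1/\pi_j)$. Then for every $\mu\in\R^n$ and every $\delta$, with probability at least $1-\delta$,
\begin{equation}\label{EQ:mainP}
\|\tilde\mu-\mu\|^2\le\min_{j\in[M]}\Big\{\|\hat\mu_j-\mu\|^2+2\lambda\log\frac1{\pi_j}\Big\}+\lambda\log\frac3\delta .
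\end{equation}
In expectation,
\begin{equation}\label{EQ:mainE}
\E_\mu\|\tilde\mu-\mu\|^2\le\E_\mu\min_{j\in[M]}\Big\{\|\hat\mu_j-\mu\|^2+2\lambda\log\frac1{\pi_j}\Big\}+\lambda\log3 .
\end{equation}
\end{theorem}

The aggregate does not depend on $\delta$, and it competes with the realized losses, so the best index may depend on $Y$. For fixed $d$ and uniform $\pi$, the remainder has the order $\sigma^2\log(M/\delta)$ that is already optimal for deterministic vectors \cite{Tsy03,RT11,DRZ12}.

The theorem extends to a known invertible noise covariance $\Sigma$, with $\sigma^2=\|\Sigma\|_\op$. It suffices to apply Lemma~\ref{LEM:key}, with unit variance, to the observation $\Sigma^{-1/2}Y$ and the map $y\mapsto\sigma^{-2}\Sigma^{1/2}h(\Sigma^{1/2}y)$.

We have not optimized $C_0$, and for affine estimators with small operator norms the constants of \cite{DRXZ14,Bel18} are much better. The statistics $T_{kj}$ involve Gaussian integrals in dimension $2n$, and we make no claim about computing them efficiently.

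If the confidence level is fixed in advance, each candidate pays only for its own degree.

\begin{theorem}\label{TH:degree}
Under Condition~\ref{cond}, fix $\delta$ and put $x=\log(3M^2/\delta)$. Define $\tilde\mu$ by~\eqref{EQ:defagg} with $\lambda_{kj}=\frac12C_0\sigma^2(d_k^2+d_j^2)$ and $C_j=\frac12C_0\sigma^2d_j^2x$. Then for every $\mu\in\R^n$, with probability at least $1-\delta$,
\[
\|\tilde\mu-\mu\|^2\le\min_{j\in[M]}\Big\{\|\hat\mu_j-\mu\|^2+C_0\sigma^2d_j^2\log\frac{3M^2}\delta\Big\}.
\]
\end{theorem}

\subsection{Lower bounds}

One may ask whether the remainder must grow with the degree, and whether the coordinates of an estimator must share a denominator. Both are necessary, even if one only competes with the smallest risk. For a family of estimators, define
\[
\mathcal R=\inf_{\tilde\mu}\sup_{\mu\in\R^n}\Big\{\E_\mu\|\tilde\mu-\mu\|^2-\min_{j\in[M]}\E_\mu\|\hat\mu_j-\mu\|^2\Big\},
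\]
where the infimum is over all estimators.

\begin{theorem}\label{TH:lower}
Let $M\ge2$.
\begin{itemize}
\item[(i)] For every $d\ge1$ and all $n\ge n_0(d,M)$, there are $M$ polynomial estimators of degree at most $d$ for which
\[
\mathcal R\ge\frac{\sigma^2(d+1)}{20}\lfloor\log_2M\rfloor .
\]
\item[(ii)] For every $K>0$ and all $n\ge n_0(K,M)$, there are $M$ estimators, each coordinate of which is a ratio of two polynomials of degree at most $5$, for which $\mathcal R\ge K\sigma^2\log M$.
\end{itemize}
\end{theorem}

Thus the worst-case price of aggregating estimators of degree $d$, over all dimensions, lies between constant multiples of $\sigma^2d\log M$ and $\sigma^2d^2\log M$. Closing this gap is left open.

\section{Applications}\label{SEC:appl}

In this section $\lambda=C_0\sigma^2d^2$. Both applications use the fact that the minimum in~\eqref{EQ:mainP} is taken after $Y$ is observed.

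\subsection{Piecewise rational estimators}

Say that an estimator has $K$ \emph{pieces of degree $d$} if there are $K$ rational maps of degree at most $d$ such that, at almost every $y$, the estimator agrees with one of them. The regions are arbitrary measurable sets, and the estimator may be discontinuous. A positive-part James--Stein estimator has two pieces of degree $3$. Partial least squares with any data-driven number of components in $[k]$ has $k$ pieces of degree $2k+1$.

\begin{corollary}
Suppose that $\hat\mu_j$ has $K_j$ pieces of degree $d$ for each $j\in[M]$, and let $\pi$ be a prior. There is an estimator $\tilde\mu$ such that for all $\mu$ and $\delta$, with probability at least $1-\delta$,
\[
\|\tilde\mu-\mu\|^2\le\min_{j\in[M]}\Big\{\|\hat\mu_j-\mu\|^2+2\lambda\log\frac{K_j}{\pi_j}\Big\}+\lambda\log\frac3\delta .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{TH:main} to all the pieces, giving weight $\pi_j/K_j$ to each piece of $\hat\mu_j$.
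\end{proof}

\subsection{Convex aggregation}

Convex combinations of polynomial estimators of degree at most $d$ again have degree at most $d$. Maurey's argument, used as in \cite{Nem00,Tsy03}, therefore applies.

\begin{corollary}
Let $\hat\mu_1,\dots,\hat\mu_M$ be polynomial estimators of degree at most $d$, and put $\hat B=\max_j\|\hat\mu_j\|$. There is an estimator $\tilde\mu$ such that for all $\mu$ and $\delta$, with probability at least $1-\delta$,
\[
\|\tilde\mu-\mu\|^2\le\min_{\theta\in\Lambda_M}\|\mu_\theta-\mu\|^2+\min_{m\in[M]}\Big\{\frac{\hat B^2}m+2\lambda m\log\frac{4eM}m\Big\}+\lambda\log\frac3\delta .
\]
\end{corollary}

\begin{proof}
For $m\in[M]$, there are $N_m=\binom{M+m-1}m\le(2eM/m)^m$ averages of $m$ of the estimators, repetitions allowed. Apply Theorem~\ref{TH:main} to all these averages, with a prior that gives each of them weight at least $2^{-m}/N_m$. Now fix $Y$, $\theta$ and $m$, and draw $m$ indices independently from $\theta$. The corresponding average has mean loss at most $\|\mu_\theta-\mu\|^2+\hat B^2/m$, so one of the $N_m$ averages satisfies this bound.
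\end{proof}

Optimizing in $m$ gives the usual rate of convex aggregation for large dictionaries, with $d\sigma$ in place of $\sigma$. For affine estimators, see \cite{Bel18,Pen26}.

\appendix

\section{Proofs of the main theorems}\label{APP:main}

By rescaling, we assume from now on that $\sigma=1$.

\subsection{Proof of Lemma~\ref{LEM:key}}

Write $h=P/q$ and use the same formula to define $h$ on $\C^n\setminus\{q=0\}$. Put
\[
\eta=\frac2\lambda,\qquad c=\frac1{2\lambda},\qquad r=\frac1{32D}.
\]
Let $s$ be uniform on $[r/2,r]$ and let $Z_1,Z_2\sim\cN(0,I_n)$, with $s,Z_1,Z_2,Y$ independent. Denote by $\E'$ the expectation over $(s,Z_1,Z_2)$. For $y\in\R^n$ with $q(y)\ne0$, set $z=y+s(Z_1+iZ_2)$ and
\[
\Omega=\det\big(I_n+2cs^2h'(z)^*h'(z)\big)\exp\big(-c\|h(z)-h(y)\|^2-c\|h(y)\|^2\big).
\]
Almost surely $q(z)\neq0$. For $m\in\R^n$, define
\[
F_\pm(y,m)=\E'\Big[\Omega\,\exp\big(\pm\eta\langle y-Z_1/s-m,\re h(z)\rangle\big)\Big]\in(0,\infty].
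\]
We show that these functions are small at the true mean, and then that they can be small at two points only if these give nearly the same value to $\langle\cdot,h(y)\rangle$.

\medskip
\noindent{\sc Step 1: the true mean.} We claim that
\begin{equation}\label{EQ:evalue}
\E_\mu F_\pm(Y,\mu)\le3\qquad\text{for all }\mu\in\R^n .
\end{equation}
Since $\|h(z)-h(y)\|^2+\|h(y)\|^2\ge\frac12\|h(z)\|^2$, we have
\[
\Omega\le\det\big(I_n+2cs^2h'(z)^*h'(z)\big)e^{-c\|h(z)\|^2/2},
\]
and the right-hand side depends only on $(s,z)$. Take $y=Y$ and condition on $s$. The Gaussian vectors $\xi+sZ_1$ and $\xi-Z_1/s$ are uncorrelated, hence independent; this is the randomization used for sample splitting in \cite{Nem00}. Thus $Y-Z_1/s-\mu\sim\cN(0,(1+s^{-2})I_n)$ is independent of $z$. Integrating it out produces the factor
\[
\exp\Big(\frac{\eta^2(1+s^{-2})}2\|\re h(z)\|^2\Big)\le e^{c\|h(z)\|^2/4},
\]
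because $16(1+s^{-2})\le16\cdot4097D^2\le\lambda$. With $g=\sqrt c\,h/2$, we obtain
\begin{align*}
\E_\mu F_\pm(Y,\mu)&\le\E\Big[\det\big(I_n+8s^2g'(z)^*g'(z)\big)e^{-\|g(z)\|^2}\Big]\\
&\le1+\sum_{k=1}^n(8r)^k\,\E\Big[s^ke_k\big(g'(z)^*g'(z)\big)e^{-\|g(z)\|^2}\Big].
\end{align*}
Given $s$, the vector $z$ has the law of $z_s$ in Lemma~\ref{LEM:bezout}, and the density of $s$ is at most $2/r$ on $[0,r]$. That lemma, applied to $g$, bounds the last expectation by $2(2D)^k$. Since $16rD=1/2$, the total is at most $1+2\sum_{k\ge1}2^{-k}=3$.

\medskip
\noindent{\sc Step 2: two candidate means.} Let $m,m'\in\R^n$. Apply the Cauchy--Schwarz inequality, and then Lemma~\ref{LEM:mean} with $a=\eta(m'-m)/2$ for each value of $s$. This gives
\begin{align}
F_+(y,m)F_-(y,m')&\ge\Big(\E'\Big[\Omega\,e^{\frac\eta2\langle m'-m,\re h(z)\rangle}\Big]\Big)^2\nonumber\\
&\ge\exp\big(\eta\langle m'-m,h(y)\rangle-2c\|h(y)\|^2\big).\label{EQ:two}
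\end{align}

\medskip
\noindent{\sc Step 3: the statistic.} By~\eqref{EQ:evalue}, for $y$ outside a Lebesgue null set, $F_\pm(y,m)$ is finite for all $m\in\mathbb Q^n$. For such $y$, the convex functions $F_\pm(y,\cdot)$ are finite on $\R^n$, hence continuous. Define
\begin{equation}\label{EQ:defT}
T(y)=\inf_{m\in\R^n}\Big\{\langle m,h(y)\rangle+\frac1\eta\log F_+(y,m)\Big\}+\frac c\eta\|h(y)\|^2,
\end{equation}
and put $T=0$ on the null set. The infimum may be restricted to $\mathbb Q^n$, so $T$ is measurable. Taking $m=\mu$ in~\eqref{EQ:defT} gives
\[
\eta\big(T(y)-\langle\mu,h(y)\rangle\big)-c\|h(y)\|^2\le\log F_+(y,\mu).
\]
Taking $m'=\mu$ in~\eqref{EQ:two} and then the infimum over $m$ gives
\[
-\eta\big(T(y)-\langle\mu,h(y)\rangle\big)-c\|h(y)\|^2\le\log F_-(y,\mu).
\]
In particular $T$ is finite. Exponentiating and using~\eqref{EQ:evalue} proves~\eqref{EQ:key}.\qed

\subsection{Proof of Theorems~\ref{TH:main} and~\ref{TH:degree}}

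In both theorems $\lambda_{kj}\ge\frac14C_0(d_k+d_j)^2$, so Lemma~\ref{LEM:key} applies to every pair. For $\theta\in\Lambda_M$, write
\[
v(\theta)=\sum_k\theta_k\|\hat\mu_k-\mu_\theta\|^2=\sum_k\theta_k\|\hat\mu_k\|^2-\|\mu_\theta\|^2=\frac12\sum_{k,j}\theta_k\theta_j\|\hat\mu_k-\hat\mu_j\|^2 .
\]
The second expression shows that $v$ is concave, so $\Phi(\theta,\rho)=\sum_j\rho_jQ_j(\theta)$ is convex in $\theta$ and linear in $\rho$. The third expression and the skew-symmetry of $S$ show that $\Phi(\rho,\rho)=0$. By the minimax theorem,
\[
\max_jQ_j(\hat\theta)=\max_{\rho\in\Lambda_M}\min_{\theta\in\Lambda_M}\Phi(\theta,\rho)\le0 .
\]
Define
\[
\Delta_{kj}=2\big(T_{kj}-\langle\mu,\hat\mu_k-\hat\mu_j\rangle\big)-\frac12\|\hat\mu_k-\hat\mu_j\|^2 .
\]
Since Lemma~\ref{LEM:key} covers both signs, $\E_\mu e^{\Delta_{kj}/\lambda_{kj}}\le3$ for all ordered pairs. The identity $\|\mu_\theta-\mu\|^2=\sum_k\theta_k\|\hat\mu_k-\mu\|^2-v(\theta)$ gives
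\[
\|\mu_\theta-\mu\|^2-\|\hat\mu_j-\mu\|^2=Q_j(\theta)+\sum_k\theta_k(\Delta_{kj}-C_k+C_j).
\]
At $\theta=\hat\theta$ we obtain, for all $j$ simultaneously,
\begin{equation}\label{EQ:det}
\|\tilde\mu-\mu\|^2\le\|\hat\mu_j-\mu\|^2+2C_j+\Xi,\qquad\Xi=\max_{k,l\in[M]}(\Delta_{kl}-C_k-C_l).
\end{equation}

In Theorem~\ref{TH:main}, $\E_\mu e^{\Xi/\lambda}\le\sum_{k,l}3\pi_k\pi_l=3$. Markov's inequality yields~\eqref{EQ:mainP}, and Jensen's inequality yields~\eqref{EQ:mainE}.

In Theorem~\ref{TH:degree}, $C_k+C_l=\lambda_{kl}x$. Hence $\mathbb P(\Xi>0)\le3M^2e^{-x}=\delta$, and~\eqref{EQ:det} gives the claim.\qed

\subsection{Proof of Theorem~\ref{TH:lower}}

We use two product priors that are hard to tell apart, in the spirit of \cite{LNS99}. Let $\E_0$ refer to the model in which the $\mu_i$ are independent $\cN(0,1)$ variables. In this model $Y_i\sim\cN(0,2)$ and, given $Y_i$, $\mu_i\sim\cN(Y_i/2,1/2)$. Let $\psi:\R\to\R$ be smooth, with
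\[
\E_0\psi(Y_1)=0,\qquad\E_0\psi(Y_1)^2=1,\qquad\kappa=\E_0\psi'(Y_1)^2<\infty .
\]
We show that for large $n$ there are $M$ estimators, with coordinates of the form $Y_i/2\pm\eps\psi'(Y_i)$ or $0$, such that
\begin{equation}\label{EQ:kappa}
\mathcal R\ge\frac\kappa{10}\lfloor\log_2M\rfloor .
\end{equation}
For (i), take for $\psi(y)$ the normalized Hermite polynomial of degree $d+1$ in $y/\sqrt2$, so that $\kappa=(d+1)/2$. For (ii), center and normalize $y\mapsto1/(1+t^2y^2)$. As $t\to\infty$, this function has variance of order $1/t$ and its derivative has second moment of order $t$, so $\kappa\to\infty$.

For $g\in L^2(\cN(0,1))$, let $\bar g(y)=\E_0[g(\mu_1)\mid Y_1=y]$. Then
\begin{equation}\label{EQ:tweedie}
\bar g'(y)=\E_0[(\mu_1-y/2)g(\mu_1)\mid Y_1=y],
\end{equation}
so $g\mapsto(\bar g,\bar g')$ is continuous in $L^2$. The map $g\mapsto\bar g$ is a bijection of the polynomials, which are dense in the Gaussian Sobolev space. Hence, for any $\tau>0$, there is a bounded $g$ with $\E_0g(\mu_1)=0$ and
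\[
\E_0\bar g^2\le1+\tau,\qquad\E_0(\bar g')^2\le(1+\tau)\kappa,\qquad\E_0[\bar g'\psi']\ge(1-\tau)\kappa .
\]

Consider first a block of $m$ coordinates. Put $\eps=1/(2\sqrt m)$, with $m$ large enough that $\eps\|g\|_\infty<1$. Draw a uniform sign $\omega$. Given $\omega$, draw the $\mu_i$ independently with density $1+\omega\eps g$ relative to $\cN(0,1)$. Let $\E$ refer to this model, and let $\hat\mu_\pm$ have coordinates $Y_i/2\pm\eps\psi'(Y_i)$. By~\eqref{EQ:tweedie},
\begin{equation}\label{EQ:gain1}
\E\|Y/2-\mu\|^2-\E\|\hat\mu_\omega-\mu\|^2=m\eps^2\big(2\E_0[\bar g'\psi']-\kappa\big)\ge\frac{(1-2\tau)\kappa}4 .
\end{equation}

We compare this with the gain of the Bayes estimator. The density of $Y$ relative to $\cN(0,2I_m)$ is
\[
L=\tfrac12\big(1+\eps\bar g(Y_1)\big)L_++\tfrac12\big(1-\eps\bar g(Y_1)\big)L_-,\qquad L_\pm=\prod_{i=2}^m\big(1\pm\eps\bar g(Y_i)\big),
\]
and $\E[\mu\mid Y]=Y/2+\nabla L/L$ by~\eqref{EQ:tweedie}. By symmetry of the coordinates, every estimator $\tilde\mu$ satisfies
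\[
\E\|Y/2-\mu\|^2-\E\|\tilde\mu-\mu\|^2\le m\,\E_0\frac{(\partial_1L)^2}L\le\frac{m\eps^2\,\E_0(\bar g')^2}{1-\eps\|g\|_\infty}\;\E_0\frac{(L_+-L_-)^2}{2(L_++L_-)} .
\]
The last expectation is at most $\E_0(\sqrt{L_+}-\sqrt{L_-})^2$. The squared Hellinger distance is subadditive over products, and $(\sqrt{1+u}-\sqrt{1-u})^2\le2u^2$ for $|u|\le1$. So this expectation is at most $2m\eps^2\E_0\bar g^2$, and
\begin{equation}\label{EQ:gain2}
\E\|Y/2-\mu\|^2-\E\|\tilde\mu-\mu\|^2\le\frac{(1+\tau)^2\kappa}{8(1-\eps\|g\|_\infty)} .
\end{equation}
Choose $\tau$ small and then $m$ large. By~\eqref{EQ:gain1} and~\eqref{EQ:gain2}, the Bayes risk exceeds $\E\|\hat\mu_\omega-\mu\|^2$ by at least $\kappa/10$.

Now take $\ell=\lfloor\log_2M\rfloor$ independent blocks and the $2^\ell$ estimators indexed by the vectors of signs, repeating one of them if $2^\ell<M$. On any remaining coordinates, set the mean and the estimators to zero. Bayes risks add over independent blocks. Moreover, the smallest risk at $\mu$ is at most that of the estimator indexed by the signs actually drawn. Bounding the supremum over $\mu$ from below by the prior average proves~\eqref{EQ:kappa}.\qed

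\section{Two lemmas on rational maps}\label{APP:geom}

In this appendix $h=P/q$ is rational of degree at most $D$, and is extended to $\C^n\setminus\{q=0\}$.

\subsection{A mean value inequality on the graph}

We use the following classical fact. A complex algebraic variety $\Gamma\subset\C^N$ of pure dimension $n$ has locally finite $2n$-dimensional volume and is area minimizing \cite[5.4.19]{Fed69}. In particular it is stationary:
\begin{equation}\label{EQ:stat}
\int_\Gamma\dv_\Gamma X=0
\end{equation}
for every smooth compactly supported vector field $X$ on $\C^N=\R^{2N}$. Here $\dv_\Gamma X=\tr(\Pi\nabla X)$, where $\Pi$ is the orthogonal projection onto the real tangent space, which exists almost everywhere on $\Gamma$. The next lemma is a Gaussian form of the mean value inequality for minimal submanifolds \cite{MS73}. We include the standard argument.

\begin{lemmapp}\label{LEM:mean}
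Let $y,a\in\R^n$ with $q(y)\ne0$, and let $s,c>0$. Put $z=y+s(Z_1+iZ_2)$, where $Z_1,Z_2$ are independent $\cN(0,I_n)$ vectors. Then
\[
e^{\langle a,h(y)\rangle}\le\E\Big[e^{\langle a,\re h(z)\rangle}\,e^{-c\|h(z)-h(y)\|^2}\det\big(I_n+2cs^2h'(z)^*h'(z)\big)\Big].
\]
\end{lemmapp}

\begin{proof}
Let $\alpha=s\sqrt{2c}$ and let $\Gamma\subset\C^{2n}$ be the closure of the graph
\[
\big\{\big(\zeta-y,\ \alpha(h(\zeta)-h(y))\big):\ \zeta\in\C^n,\ q(\zeta)\ne0\big\}.
\]
It is an irreducible algebraic variety of dimension $n$. The points added by the closure lie in a variety of smaller dimension and have volume zero. The volume element of the graph is $\det(I_n+\alpha^2h'(\zeta)^*h'(\zeta))\,d\zeta$. For $w=(w_1,w_2)\in\C^n\times\C^n$, let
\[
f(w)=\exp\langle a,h(y)+\alpha^{-1}\re w_2\rangle,
\]
a positive convex function. The lemma is the case $t=2s^2$ of
\begin{equation}\label{EQ:mean}
f(0)\le(\pi t)^{-n}\int_\Gamma f(w)e^{-\|w\|^2/t}.
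\end{equation}

Let $\chi\ge0$ be a smooth, nonincreasing, compactly supported function on $[0,\infty)$, and put $\bar\chi(u)=\int_u^\infty\chi$. Below, these functions are evaluated at $u=\|w\|^2/t$. We have
\begin{align*}
\dv_\Gamma(f\chi\,w)&=2nf\chi+\frac2tf\chi'\,\|\Pi w\|^2+\chi\langle\nabla f,\Pi w\rangle,\\
\dv_\Gamma(\bar\chi\,\nabla f)&=\bar\chi\tr(\Pi\nabla^2f)-\frac2t\chi\langle\nabla f,\Pi w\rangle .
\end{align*}
Set $I(t)=t^{-n}\int_\Gamma f\chi$. Using $\chi'\le0$ and then~\eqref{EQ:stat} for these two fields, we get
\begin{align*}
t^{n+1}I'(t)&=-\int_\Gamma f\Big(n\chi+\frac{\|w\|^2}t\chi'\Big)\ge-\int_\Gamma f\Big(n\chi+\frac{\|\Pi w\|^2}t\chi'\Big)\\
&=\frac12\int_\Gamma\chi\langle\nabla f,\Pi w\rangle=\frac t4\int_\Gamma\bar\chi\tr(\Pi\nabla^2f)\ge0 .
\end{align*}
So $I$ is nondecreasing. Since $q(y)\ne0$, $\Gamma$ contains a smooth $2n$-dimensional manifold through the origin. Letting $t\downarrow0$ therefore shows that $I(t)\ge f(0)\int_{\C^n}\chi(\|w\|^2)\,dw$ for every $t>0$. Finally let $\chi(u)$ increase to $e^{-u}$. Monotone convergence gives~\eqref{EQ:mean}.
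\end{proof}

\subsection{A dimension-free bound on Jacobian minors}

The second lemma bounds the volume factor that appears in Lemma~\ref{LEM:mean}. Restricting a polynomial to a random Gaussian circle and counting roots is the method by which Kane \cite{Kan11} bounded the Gaussian surface area of polynomial threshold functions. He proved related estimates for several polynomials in \cite{Kan17}. Here the circle is replaced by a complex sphere of dimension $k+1$.

We use B\'ezout's inequality \cite{Ful98}: a system of $N$ polynomial equations in $\C^N$, of degrees at most $D_1,\dots,D_N$, has at most $D_1\cdots D_N$ isolated solutions.

\begin{lemmapp}\label{LEM:bezout}
Let $\mu\in\R^n$ and $z_s=\mu+\sqrt{1+s^2}\,G_1+isG_2$, where $G_1,G_2$ are independent $\cN(0,I_n)$ vectors. Put
\[
m_k(s)=\E\Big[e_k\big(h'(z_s)^*h'(z_s)\big)e^{-\|h(z_s)\|^2}\Big].
\]
Then for all $k\in[n]$ and $0<r\le1/2$,
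\[
\frac1r\int_0^rs^km_k(s)\,ds\le(2D)^k .
\]
\end{lemmapp}

\begin{proof}
{\sc Step 1: the complex sphere.} Let $\cQ=\{\theta\in\C^{k+2}:\sum_l\theta_l^2=1\}$, a complex manifold of dimension $k+1$. Let $\cQ_r$ be its open subset on which the norm $s$ of the imaginary part lies in $(0,r)$. The points of $\cQ_r$ are
\[
\theta=\sqrt{1+s^2}\,u+isv,\qquad u,v\in\R^{k+2}\text{ orthonormal}.
\]
We record three facts.

First, $u_l^2+v_l^2\le1$ for each $l$. Hence each coordinate $\theta_l$ lies in a fixed ellipse of area $\pi r\sqrt{1+r^2}$.

Second, let $U_\theta$ be a real $(k+2)\times k$ matrix whose columns form an orthonormal basis of $\{u,v\}^\perp$. These columns belong to the tangent space $\{b\in\C^{k+2}:\theta^\top b=0\}$. Adding one column, we obtain a matrix $B_\theta$ whose columns form a unitary basis of that space.

Third, consider the motions of $\theta$ obtained by varying $s$, by rotating $(u,v)$ in its plane, by moving $u$ along a column of $U_\theta$, and by moving $v$ along a column of $U_\theta$. They are mutually orthogonal. The $k$ motions of the last kind have speed $s$, and all the others have speed at least $1$. Hence the image of the volume measure of $\cQ_r$ under $\theta\mapsto s$ has density at least
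\begin{equation}\label{EQ:vol}
|S^{k+1}|\,|S^k|\,s^k=\frac{2(2\pi)^{k+1}}{k!}\,s^k,
\end{equation}
where $|S^k|$ is the area of the unit sphere of $\R^{k+1}$.

\medskip
\noindent{\sc Step 2: counting solutions.} Fix $G\in\R^{n\times(k+2)}$ and $W\in\C^{k\times n}$, and write $z=\mu+G\theta$. All integrands below are set to zero where $q(z)=0$. For $l\in[k+2]$, consider the holomorphic map
\[
H_l(\theta)=\big(Wh(z),\ \theta_l\big)\in\C^{k+1}
\]
on $\cQ\setminus\{q(z)=0\}$. A preimage of $(w,\zeta)$ at which $dH_l$ is invertible is an isolated solution of
\[
WP(\mu+G\theta)-q(\mu+G\theta)\,w=0,\qquad\theta_l=\zeta,\qquad\theta^\top\theta=1 .
\]
There are at most $2D^k$ such solutions. By the area formula and the first fact of Step~1,
\[
\int_{\cQ_r}|\det dH_l|^2\,e^{-\|Wh(z)\|^2/(k+1)}\le2D^k\big(\pi(k+1)\big)^k\,\pi r\sqrt{1+r^2}.
\]

In the basis $B_\theta$, the first $k$ rows of $dH_l$ form the matrix $Wh'(z)GB_\theta$, and the last row is the $l$th row of $B_\theta$. Let $\gamma\in\C^{k+1}$ be the vector of cofactors of the last row. It does not depend on $l$, and $\det dH_l=(B_\theta\gamma)_l$. Hence
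\[
\sum_l|\det dH_l|^2=\|\gamma\|^2\ge|\gamma_{k+1}|^2=|\det(Wh'(z)GU_\theta)|^2 .
\]
Summing over $l$, we find
\begin{equation}\label{EQ:count}
\int_{\cQ_r}|\det(Wh'(z)GU_\theta)|^2e^{-\|Wh(z)\|^2/(k+1)}\le2(k+2)(k+1)^k\pi^{k+1}D^k\,r\sqrt{1+r^2}.
\end{equation}
The integrand does not depend on the choice of $U_\theta$.

\medskip
\noindent{\sc Step 3: averaging.} Let $G$ and $W$ be independent. Let the entries of $G$ be independent standard real Gaussians, and those of $W$ independent with density $\pi^{-1}e^{-|w|^2}$ on $\C$. For $A\in\C^{n\times k}$, $H\in\C^{n\times n}$ and a standard real Gaussian matrix $Z\in\R^{n\times k}$, the Cauchy--Binet formula gives
\begin{equation}\label{EQ:CB}
\E|\det(WA)|^2=k!\det(A^*A),\qquad\E\det(Z^\top HZ)=k!\,e_k(H),
\end{equation}
since distinct maximal minors of a Gaussian matrix are orthogonal and each has second moment $k!$.

Let $x\in\C^n$ and $\beta=1/(k+1)$. The weight $e^{-\beta\|Wx\|^2}$ has expectation $(1+\beta\|x\|^2)^{-k}$. After normalization, it changes the law of $W$ into that of $WR^{1/2}$, where $R=(I_n+\beta xx^*)^{-1}$. The matrix $I_n-R$ is positive semidefinite of rank at most one, so $\det(A^*RA)\ge\det(A^*A)/(1+\beta\|x\|^2)$. Therefore
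\[
\E\Big[|\det(WA)|^2e^{-\beta\|Wx\|^2}\Big]\ge\frac{k!\det(A^*A)}{(1+\beta\|x\|^2)^{k+1}}\ge k!\det(A^*A)\,e^{-\|x\|^2}.
\]
Apply this conditionally on $G$, with $A=h'(z)GU_\theta$ and $x=h(z)$. For fixed $\theta$, the vector $z=\mu+\sqrt{1+s^2}\,Gu+isGv$ has the law of $z_s$, and $GU_\theta$ is a standard Gaussian matrix independent of $z$. By the second identity in~\eqref{EQ:CB}, the integrand in~\eqref{EQ:count} has expectation at least $(k!)^2m_k(s)$.

Taking expectations in~\eqref{EQ:count} and using Tonelli's theorem and~\eqref{EQ:vol}, we conclude that
\[
\frac1r\int_0^rs^km_k(s)\,ds\le a_k\sqrt{1+r^2}\,D^k,\qquad a_k=\frac{(k+2)(k+1)^k}{2^{k+1}k!} .
\]
We have $a_1\sqrt{1+r^2}\le\frac32\cdot\frac{\sqrt5}2<2$. For $k\ge2$,
\[
\frac{a_k}{a_{k-1}}=\frac{k+2}{2(k+1)}\Big(1+\frac1k\Big)^k\le\frac{2e}3<2 .
\]
Hence $a_k\sqrt{1+r^2}\le2^k$, which proves the lemma.
\end{proof}

\end{document}
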